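\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Hs}{H_{\rm sep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{tr}

\title{On separable Hadwiger numbers in high dimensions
\footnote{Mathematics Subject Classification: (Primary) 52C17, 52A23, (Secondary) 52A40, 46B07.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separable Hadwiger number of a convex body is the largest vertex degree in the contact graph of a totally separable packing of its translates. It equals $2d$ for the $d$-dimensional ball and for every smooth body of dimension $d\le 4$. We show that in high dimensions such small values are exceptional. Every centrally symmetric convex body whose volume product is exponentially smaller than that of the ball has an exponentially large separable Hadwiger number. This applies to the unit ball of $\ell_p^d$ for every $p\ne 2$, and it yields a characterization of ellipsoids. We also lower the upper bound for smooth or strictly convex bodies from $2^{d+1}-3$ to $O(1.342^d)$. The proofs use Moreau's parametrization of the duality map, a perturbation lemma for Lipschitz maps of Gaussian vectors, the quotient of subspace theorem and Chebyshev polynomials.
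\end{abstract}

\section{Introduction}\label{sec:intro}

We work in $\R^d$ with the standard inner product $\ip{\cdot}{\cdot}$, Euclidean norm $|\cdot|$ and unit ball $\B^d$. A {\it convex body} $\K$ is a compact convex set with interior points. It is {\it smooth} if each boundary point lies on only one supporting hyperplane, {\it strictly convex} if $\bd\K$ contains no segment, and {\it $\oo$-symmetric} if $\K=-\K$. We write $\K_{\oo}=\frac12(\K-\K)$ for the Minkowski symmetrization of $\K$. The {\it polar} of an $\oo$-symmetric body is $\K^\circ=\{y:\ip{y}{x}\le 1\text{ for all }x\in\K\}$.

The {\it Hadwiger number} $H(\K)$ counts how many non-overlapping translates of $\K$ can touch $\K$. By theorems of Talata \cite{Ta} and Hadwiger \cite{Ha}, it is always exponential in the dimension:
\begin{equation}\label{eq:classical}
e^{cd}\le H(\K)\le 3^d-1,
\end{equation}
with an absolute constant $c>0$.

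Following G. Fejes T\'oth and L. Fejes T\'oth \cite{FT}, a packing is {\it totally separable} if every two members are separated by a hyperplane that meets the interior of no member. Bezdek, Khan and Oliwa \cite{BKO} introduced the {\it separable Hadwiger number} $\Hs(\K)$, for which $\K$ and the translates touching it must form such a packing. They showed that $\Hs(\K)\ge 2d$, with equality for smooth planar bodies. Equality also holds for $\B^d$ in every dimension. Bezdek and Nasz\'odi \cite{BN} proved equality for all smooth or strictly convex bodies with $d\le 4$, and the bound $\Hs(\K)\le 2^{d+1}-3$ for such bodies with $d\ge5$. Nasz\'odi and Swanepoel \cite{NS} then constructed smooth, strictly convex bodies with $\Hs(\K)>2d$ for every $d\ge 8$, and with $\Hs(\K)=\Omega((3/\sqrt8)^d)$ for large $d$. See \cite{BL} for a survey.

The bodies in \cite{NS} are built around given spherical codes. They do not tell us whether exponential growth is common among smooth bodies, or which property of a body causes it. As far as we know, the order of growth was open even for the unit balls of $\ell_p^d$ with $1<p<\infty$, $p\neq 2$. In this paper we prove a separable counterpart of \eqref{eq:classical}. It is stated in terms of the {\it Santal\'o deficit}
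\[
\delta(\K)=\frac1d\log\frac{\vol(\B^d)^2}{\vol(\K_{\oo})\vol(\K_{\oo}^\circ)},
\]
an affine invariant of $\K$. The Blaschke--Santal\'o inequality says that $\delta(\K)\ge0$, with equality exactly when $\K_{\oo}$ is an ellipsoid \cite{Pe}. The Bourgain--Milman inequality \cite{BM} says that $\delta(\K)\le\beta$ for an absolute constant $\beta\ge1$.

Our results are as follows, part (B) being the principal one.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following hold for every $d\ge1$.
\begin{itemize}
\item[(A)] $\Hs(\K)\le 4\cdot10^4\cdot 1.342^d$, for any smooth or strictly convex body $\K$ in $\R^d$.
\item[(B)] $\Hs(\K)\ge\exp\left(c\,\delta(\K)^C\,d\right)$, for any convex body $\K$ in $\R^d$.
\end{itemize}
\end{theorem}

Thus a sequence of bodies can have $\Hs(\K)=2d$, or even $\Hs(\K)=e^{o(d)}$, only if its symmetrizations attain equality in the Blaschke--Santal\'o inequality up to a factor $e^{o(d)}$. It follows that the unit ball of $\ell_p^d$ has an exponential separable Hadwiger number for each fixed $p\ne2$. It also follows that ellipsoids are the only $\oo$-symmetric bodies whose $\ell_2$-powers have subexponential separable Hadwiger numbers (Corollary \ref{sums}). The deficit cannot be replaced by the Banach--Mazur distance to the ball (Corollary \ref{blocks}). We do not determine the exact exponential rates, and we do not claim a converse of (B) for general bodies.

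Part (A) is proved in section \ref{sec:obtuse} by the rank method of Alon \cite{Al}. Part (B) is proved in section \ref{sec:volume}. There we pass to a quotient of a subspace, a step that goes back to Bourgain (see \cite{FL}) and Talata \cite{Ta}. For $H(\K)$, being close to Euclidean is what produces many touching translates. Here the Euclidean ball has only $2d$, so we must extract the translates from the difference between the body and a ball.

Throughout, $G,G',H$ are independent standard Gaussian vectors in $\R^n$, and $\mathsf{E}$ denotes expectation. The Jacobian matrix of a Lipschitz map $\Phi$, which exists almost everywhere, is $\nabla\Phi$. The Hilbert--Schmidt norm is $\norm{\cdot}_{\rm HS}$, and $P_V$ is the orthogonal projection onto a subspace $V$.

\section{Obtuse systems and the upper bound}\label{sec:obtuse}

By the totally separable form of Minkowski's lemma \cite{BKO}, we have $\Hs(\K)=\Hs(\K_{\oo})$. Smoothness and strict convexity pass from $\K$ to $\K_{\oo}$. Hence all bodies are $\oo$-symmetric from now on.

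\begin{definition}
An {\em obtuse system} of $\K$ is a family of pairs $(v_i,f_i)\in\K\times\K^\circ$, $i=1,\dots,N$, with $\ip{f_i}{v_i}=1$ for all $i$ and $\ip{f_i}{v_j}\le0$ for all $i\ne j$. The largest possible $N$ is denoted by $\omega(\K)$.
\end{definition}

Clearly $\omega(\K)\ge2$, and $\omega$ is invariant under invertible linear maps. The next lemma is essentially contained in \cite{BKO,BN}. We include its proof for completeness.

\begin{lemma}\label{linearization}
We have $\Hs(\K)\ge\omega(\K)$, with equality if $\K$ is smooth or strictly convex.
\end{lemma}

\begin{proof}
Given an obtuse system, the hyperplane $\ip{f_i}{x}=1$ has $2v_i+\K$ on one side. It has $\K$ and all $2v_j+\K$, $j\ne i$, on the other. So these translates form a totally separable packing, and $2v_i+\K$ touches $\K$ at $v_i$.

Conversely, let $\K$ and $2v_i+\K$, with $v_i\in\bd\K$, form a totally separable packing. The hyperplane that separates $\K$ from $2v_i+\K$ and avoids all interiors can be written as $\ip{f_i}{x}=1$, where $f_i\in\K^\circ$ and $\ip{f_i}{v_i}=1$. It avoids the interior of $2v_j+\K$, so $\ip{f_i}{v_j}\le0$ or $\ip{f_i}{v_j}=1$. Suppose the latter holds for some $j\ne i$. Then $[v_i,v_j]\subseteq\bd\K$, so $\K$ is not strictly convex.

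Suppose that $\K$ is smooth. A hyperplane separating $2v_i+\K$ from $2v_j+\K$ and avoiding the interior of $\K$ gives $g\in\bd\K^\circ$ and $|a|\ge1$ with
\[
2\ip{g}{v_j}+1\le a\le2\ip{g}{v_i}-1 .
\]
If $a\ge1$, then $\ip{g}{v_i}=1$ and $\ip{g}{v_j}\le0$, while smoothness at $v_i$ forces $g=f_i$. If $a\le-1$, then $\ip{g}{v_j}=-1$ and $\ip{g}{v_i}\ge0$, while smoothness at $v_j$ forces $g=-f_i$. Both cases contradict $\ip{f_i}{v_i}=\ip{f_i}{v_j}=1$.
\end{proof}

Nasz\'odi and Swanepoel \cite{NS} bounded obtuse systems for $d\le7$ by comparing the trace and the rank of a matrix. As in \cite{Al}, we first apply a polynomial to the entries. We use the Chebyshev polynomials $T_k$, which serve a related purpose in \cite{Ba}.

\begin{theorem}\label{rank}
Let $\K$ be an $\oo$-symmetric convex body in $\R^d$, let $k\ge1$, and put $r=\binom{d+k}{k}$ and $T=T_k(3)$. If $T^2>r$, then
\begin{equation}\label{eq:rank}
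\omega(\K)\le \frac{r\,(T^2-1)}{T^2-r}.
\end{equation}
In particular, $\omega(\K)\le4\cdot10^4\cdot1.342^d$.
\end{theorem}

\begin{proof}
Take an obtuse system of size $N$, and let $A$ be the matrix with entries $T_k(2\ip{f_i}{v_j}+1)$. Its diagonal entries equal $T$. Its other entries lie in $[-1,1]$, because $-1\le\ip{f_i}{v_j}\le0$. Each row lists the values at $v_1,\dots,v_N$ of a polynomial of degree at most $k$ in $d$ variables, so $A$ has rank at most $r$. The inequality $(\tr A)^2\le{\rm rank}(A)\norm{A}_{\rm HS}^2$, valid for every real square matrix, gives $N^2T^2\le r(NT^2+N(N-1))$. This is \eqref{eq:rank}.

Now take $k=\lceil d/12\rceil+3$. The binomial theorem gives $r\le13^k(13/12)^d$. Also $T\ge\frac12(3+2\sqrt2)^k$, and
\[
q:=\frac{(3+2\sqrt2)^2}{13}>2.6131>\left(\frac{13}{12}\right)^{12}.
\]
Hence $T^2/r\ge q^3/4>4$, and
\[
\omega(\K)\le\frac43\,r\le\frac43\cdot13^4\left(\frac{13^{13/12}}{12}\right)^d<4\cdot10^4\cdot1.342^d .\qedhere
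\]
\end{proof}

Together with Lemma \ref{linearization}, this proves part (A) of Theorem \ref{main}. In low dimensions \eqref{eq:rank} should be used directly. For example, for $d=14$ and $k=2$ it gives $\Hs(\K)\le204$. The earlier upper bound was $32765$, and the example in \cite{NS} has $\Hs(\K)\ge91$.

\section{Separable Hadwiger numbers and the volume product}\label{sec:volume}

We will construct a random point $X$, together with an outer normal $Y$ of the homothet of $\K$ through $X$, such that $\ip{\Ex Y}{\Ex X}<0$. If $X$ and $Y$ are sufficiently concentrated, then exponentially many independent copies of $(X,Y)$ yield an obtuse system. For $Y=X$, as in the Euclidean case, this sign is impossible. A related sign change underlies Opial's example \cite{Op} in $L_p$. We show that it occurs whenever $Y$ depends on $X$ in a sufficiently nonlinear way, and that a Santal\'o deficit forces such nonlinearity.

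We use three standard facts on Gaussian vectors (see \cite{BLM}). For a Lipschitz map $\Phi$ between Euclidean spaces, integration by parts and the Poincar\'e inequality give
\[
\Ex\big[\Phi(G)G^{\top}\big]=\Ex\nabla\Phi(G),\qquad
\Ex|\Phi(G)-\Ex\Phi(G)|^2\le\Ex\norm{\nabla\Phi(G)}_{\rm HS}^2 .
\]
If $\Phi$ is real-valued and $\ell$-Lipschitz, then
\begin{equation}\label{eq:concentration}
\Prob\big(\Phi(G)\ge\Ex\Phi(G)+u\big)\le e^{-u^2/(2\ell^2)}\qquad(u\ge0).
\end{equation}

\subsection{Nonlinear Lipschitz maps of Gaussian vectors}

A linear map sends centered random vectors to centered random vectors. The following lemma is a quantitative converse, in which only Lipschitz images of Gaussian vectors are tested.

\begin{lemma}\label{skew}
Let $\Phi:\R^n\to\R^n$ be $1$-Lipschitz, with $\nabla\Phi$ symmetric almost everywhere. Suppose that, for some $\alpha>0$,
\[
\Ex\Phi(G)=\oo,\qquad\Ex\nabla\Phi(G)=0,\qquad\Ex|\Phi(G)|^2\ge\alpha^2n .
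\]
Then there is a $2$-Lipschitz map $U:\R^{2n}\to\R^n$ with
\[
\Ex U(G,G')=\oo\qquad\text{and}\qquad|\Ex\Phi(U(G,G'))|\ge2^{-10}\alpha^6\sqrt n .
\]
\end{lemma}

\begin{proof}
The Poincar\'e inequality gives $\Ex|\Phi(G)|^2\le n$, so $\alpha\le1$. Put $r=1-\alpha^2/8$ and $\sigma=\sqrt{1-r^2}$, so that $\sigma^2\ge\alpha^2/8$. Note that $rG+\sigma G'$ is again standard Gaussian. Define the smooth $1$-Lipschitz map
\[
\Psi(x)=\Ex\Phi(rx+\sigma G').
\]
We have $\Ex\Psi(G)=\oo$ and
\[
\Ex|\Phi(G)-\Psi(G)|^2\le\Ex|(1-r)G-\sigma G'|^2=2(1-r)n=\alpha^2n/4 .
\]
The triangle inequality in $L_2$ and the Poincar\'e inequality therefore yield
\begin{equation}\label{eq:large}
\Ex\norm{\nabla\Psi(G)}_{\rm HS}^2\ge\Ex|\Psi(G)|^2\ge\alpha^2n/4 .
\end{equation}
Moreover,
\[
\nabla\Psi(x)=r\,\Ex\nabla\Phi(rx+\sigma G')=\frac r\sigma\,\Ex\big[\Phi(rx+\sigma G')G'^{\top}\big].
\]
The first expression shows that $\nabla\Psi(x)$ is symmetric. The coordinates of $G'$ are orthonormal in $L_2$, so Bessel's inequality gives $\norm{\Ex[\xi G'^{\top}]}_{\rm HS}^2\le\Ex|\xi|^2$ for any random vector $\xi$. Taking $\xi=\Phi(rx+\sigma G')-\Phi(ry+\sigma G')$, we obtain
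\begin{equation}\label{eq:stable}
\norm{\nabla\Psi(x)-\nabla\Psi(y)}_{\rm HS}\le|x-y|/\sigma .
\end{equation}

We now perturb $G$ by a vector field made from $\Phi$ itself. Let $t=\sigma\alpha^2/16$, and for $g,h\in\R^n$ put
\[
W(g,h)=\Phi(rg+\sigma h)-\Ex\Phi(rG+\sigma h),\qquad b(h)=\Ex\Psi\big(G+tW(G,h)\big).
\]
Then $\Ex|W(G,H)|^2\le\Ex|\Phi(G)|^2\le n$. The Jacobian of $W$ in the variable $h$ satisfies $\norm{\nabla_hW}_{\rm HS}\le2\sigma\sqrt n$. Since $\Ex\nabla\Phi(G)=0$, we also have
\begin{equation}\label{eq:average}
\Ex\nabla_hW(g,H)=\frac\sigma r\,\nabla\Psi(g)\qquad\text{for every }g .
\end{equation}
Integration by parts in $H$ gives
\[
\Ex\ip{H}{b(H)}=t\,\Ex\tr\Big(\nabla\Psi\big(G+tW(G,H)\big)\,\nabla_hW(G,H)\Big).
\]
By \eqref{eq:stable}, replacing $\nabla\Psi(G+tW(G,H))$ by $\nabla\Psi(G)$ changes the right side by at most
\[
t\cdot\frac{t\,\Ex|W(G,H)|}{\sigma}\cdot2\sigma\sqrt n\le2t^2n .
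\]
Using \eqref{eq:average}, the symmetry of $\nabla\Psi$ and \eqref{eq:large}, we conclude that
\[
\Ex\ip{H}{b(H)}\ge\frac{t\sigma}{r}\,\Ex\norm{\nabla\Psi(G)}_{\rm HS}^2-2t^2n\ge\frac{\sigma^2\alpha^4}{128}\,n\ge2^{-10}\alpha^6n .
\]
By the Cauchy--Schwarz inequality, some $h$ satisfies $|b(h)|\ge2^{-10}\alpha^6\sqrt n$. Fix this $h$ and set
\[
U(g,g')=r\big(g+tW(g,h)\big)+\sigma g' .
\]
This map is $(1+t)$-Lipschitz, $\Ex U(G,G')=\oo$, and $\Ex\Phi(U(G,G'))=b(h)$.
\end{proof}

\subsection{Bodies at bounded distance from the ball}

Recall that $\LL$ has {\it Banach--Mazur distance at most $D$} from $\B^n$ if some linear image of $\LL$ lies between $D^{-1}\B^n$ and $\B^n$.

\begin{theorem}\label{bounded}
Let $\LL$ be an $\oo$-symmetric convex body in $\R^n$ at Banach--Mazur distance at most $D$ from $\B^n$, and let $\delta(\LL)\ge\varepsilon$, where $0<\varepsilon\le1$. Then
\[
\omega(\LL)\ge\exp\left(c_1\,\varepsilon^{92}D^{-136}\,n\right),
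\]
where $c_1>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $\norm{\cdot}$ and $\norm{\cdot}_*$ be the norms with unit balls $\LL$ and $\LL^\circ$. We may assume that
\begin{equation}\label{eq:norms}
|x|\le\norm{x}\le D|x|,\qquad D^{-1}|y|\le\norm{y}_*\le|y| .
\end{equation}
Put $s=\varepsilon/(16D^2)$ and
\[
\varphi(z)=\min_{x\in\R^n}\left(\frac{\norm{x}^2}{2}+\frac{|z-x|^2}{2s}\right).
\]
Let $A(z)$ be the unique minimizer, and let $F(z)=(z-A(z))/s$. By Moreau's theorem \cite{Mo}, $\varphi$ is convex and continuously differentiable with gradient $F$, the maps $A$ and $sF$ are $1$-Lipschitz, and $F(z)$ is a subgradient of $\frac12\norm{\cdot}^2$ at $A(z)$. Thus
\begin{equation}\label{eq:moreau}
z=A(z)+sF(z),\qquad\ip{F(z)}{A(z)}=\norm{A(z)}^2=\norm{F(z)}_*^2 .
\end{equation}
Both $A$ and $F$ are odd. Almost everywhere, $\nabla F$ is symmetric with eigenvalues in $[0,1/s]$.

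Next we choose a Gaussian measure adapted to $\LL$, by a regularized version of the $\ell$-position (see \cite{AGM}). Let $\psi(z)=\varphi(z)+\frac s2|z|^2$. Since $\psi(z)\ge\frac s2|z|^2$, the function
\[
S\mapsto\log|\det S|-\Ex\psi(SG)
\]
attains a maximum over invertible matrices. It depends only on $\Sigma=SS^{\top}$, so we may take the maximizer to be $S=\Sigma^{1/2}$. Let $Z=SG$. Differentiating along $(I+uQ)S$ at $u=0$, for an arbitrary matrix $Q$, gives
\begin{equation}\label{eq:position}
\Ex\big[(F(Z)+sZ)Z^{\top}\big]=I .
\end{equation}
Put $M=\Ex\nabla F(Z)$. Integration by parts turns \eqref{eq:position} into $\Sigma^{-1}=M+sI$. In particular, the eigenvalues of $\Sigma$ lie in $[s/2,1/s]$. Taking the trace in \eqref{eq:position} and using \eqref{eq:moreau}, we get $n=\Ex\norm{A(Z)}^2+s\,\Ex|F(Z)|^2+s\,\Ex|Z|^2$. Hence
\begin{equation}\label{eq:moments}
\Ex\norm{A(Z)}^2=\Ex\norm{F(Z)}_*^2\le n .
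\end{equation}

\medskip
\noindent Claim 1: $\Ex|F(Z)-MZ|^2\ge\varepsilon^2n/64$.
\medskip

Suppose not. The vector $Z^*=\Sigma^{-1}Z=MZ+sZ$ is centered Gaussian with covariance $\Sigma^{-1}$. By \eqref{eq:norms} and \eqref{eq:moreau},
\[
\norm{Z}\le\norm{A(Z)}+sD^2\norm{F(Z)}_*,\qquad
\norm{Z^*}_*\le\norm{F(Z)}_*+|F(Z)-MZ|+s\norm{Z}.
\]
With \eqref{eq:moments}, these give
\[
\Ex\norm{Z}^2\le(1+\varepsilon/16)^2n,\qquad\Ex\norm{Z^*}_*^2\le(1+\varepsilon/8+2s)^2n\le(1+\varepsilon/4)^2n .
\]
Jensen's inequality for the laws of $Z$ and $Z^*$ yields
\begin{align*}
\log\int_{\R^n}e^{-\norm{x}^2/2}\,dx&\ge\tfrac12\log\det(2\pi e\,\Sigma)-\tfrac12\Ex\norm{Z}^2,\\
\log\int_{\R^n}e^{-\norm{y}_*^2/2}\,dy&\ge\tfrac12\log\det(2\pi e\,\Sigma^{-1})-\tfrac12\Ex\norm{Z^*}_*^2 .
\end{align*}
The first integral equals $(2\pi)^{n/2}\vol(\LL)/\vol(\B^n)$, and the second equals the same expression for $\LL^\circ$. Adding the two inequalities, we find
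\[
\delta(\LL)\le\frac{\Ex\norm{Z}^2+\Ex\norm{Z^*}_*^2}{2n}-1\le\left(1+\frac\varepsilon4\right)^2-1<\varepsilon .
\]
This contradiction proves Claim 1.

Set $\alpha=\varepsilon s^{5/2}/12$, $\eta=2^{-10}\alpha^6$ and $\ell=2s^{-3/2}$.

\medskip
\noindent Claim 2: There are random vectors $X$ and $Y$, both $\ell$-Lipschitz functions of $(G,G')$, such that
\begin{equation}\label{eq:XY}
\ip{Y}{X}=\norm{X}^2=\norm{Y}_*^2,\qquad\Ex|X|,\ \Ex|Y|\le\ell\sqrt n,\qquad\ip{\Ex Y}{\Ex X}\le-s\eta^2n .
\end{equation}

Consider the odd map
\[
\Phi(g)=s^2S\big(F(Sg)-MSg\big).
\]
Its Jacobian $s^2S(\nabla F(Sg)-M)S$ is symmetric and has Gaussian mean zero. Its operator norm is at most $1$, because $S$ has operator norm at most $s^{-1/2}$ and $\nabla F-M$ has operator norm at most $1/s$. By Claim 1,
\[
\Ex|\Phi(G)|^2\ge s^4\cdot\frac s2\cdot\frac{\varepsilon^2n}{64}\ge\alpha^2n .
\]
Let $U=U(G,G')$ be given by Lemma \ref{skew}, and put
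\[
X=A(SU),\qquad Y=F(SU).
\]
These are $\ell$-Lipschitz functions of $(G,G')$, and the first relation in \eqref{eq:XY} holds by \eqref{eq:moreau}. Each coordinate of $U$ is centered and has variance at most $4$. Since $|X|,|Y|\le s^{-3/2}|U|$, the second relation follows.

Finally, $\Ex U=\oo$ has two consequences. First, $\Ex\Phi(U)=s^2S\,\Ex Y$, so that $|\Ex Y|\ge|\Ex\Phi(U)|\ge\eta\sqrt n$. Second, $\Ex X+s\,\Ex Y=\oo$ by \eqref{eq:moreau}. Therefore $\ip{\Ex Y}{\Ex X}=-s|\Ex Y|^2\le-s\eta^2n$, which proves Claim 2.

\medskip
Let $(X',Y')$ be an independent copy of $(X,Y)$. We have
\[
\ip{Y}{X'}=\ip{\Ex Y}{\Ex X}+\ip{Y-\Ex Y}{\Ex X}+\ip{Y}{X'-\Ex X}.
\]
If $\ip{Y}{X'}\ge0$, then one of the last two terms is at least $s\eta^2n/2$. By \eqref{eq:concentration}, $|Y|\le2\ell\sqrt n$ outside an event of probability at most $e^{-n/2}$. For each fixed such $Y$, the last term is a centered $2\ell^2\sqrt n$-Lipschitz function of a standard Gaussian vector. The middle term is a centered $\ell^2\sqrt n$-Lipschitz function of $(G,G')$. Applying \eqref{eq:concentration} to both terms gives
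\[
\Prob\big(\ip{Y}{X'}\ge0\big)\le3e^{-\gamma n},\qquad\text{where }\gamma=\frac{s^2\eta^4}{32\,\ell^4}<\frac12 .
\]

We show that $\omega(\LL)\ge e^{\gamma n/8}$. Since $\omega(\LL)\ge2$, we may assume that $e^{\gamma n/2}>16$. Take $N=\lfloor\frac12e^{\gamma n/2}\rfloor\ge e^{\gamma n/8}$ independent copies $(X_i,Y_i)$. As $3N^2e^{-\gamma n}<1$, with positive probability $\ip{Y_i}{X_j}<0$ for all $i\ne j$. In that case all these vectors are nonzero, and by \eqref{eq:XY} the pairs $(X_i/\norm{X_i},\,Y_i/\norm{Y_i}_*)$ form an obtuse system of $\LL$. It remains to note that $\gamma=2^{-49}s^8\alpha^{24}$ is an absolute constant multiple of $\varepsilon^{92}D^{-136}$.
\end{proof}

\subsection{Separable Hadwiger numbers of arbitrary convex bodies}

To remove the dependence on $D$, we use Milman's quotient of subspace theorem \cite{Mi} (see also \cite{AGM}) in the following form. There is an absolute constant $C_1$ such that, for every $\oo$-symmetric convex body $\K$ in $\R^d$ and every $0<\lambda\le\frac12$, there are subspaces $V_2\subseteq V_1\subseteq\R^d$ with $\dim V_2\ge(1-\lambda)d$ for which $P_{V_2}(\K\cap V_1)$ has Banach--Mazur distance at most $C_1\lambda^{-3}$ from a ball.

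We need to know how $\omega$ and $\delta$ behave under sections and projections.

\begin{lemma}\label{subquotient}
Let $\K$ be an $\oo$-symmetric convex body in $\R^d$, let $V$ be a subspace of codimension $k<d$, and let $\LL$ be $\K\cap V$ or $P_V\K$, regarded as a body in $V$. Then
\[
\omega(\LL)\le\omega(\K)\qquad\text{and}\qquad d\,\delta(\K)\le(d-k)\,\delta(\LL)+\beta k+2\log\binom dk .
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Interchanging the $v_i$ and the $f_i$ shows that $\omega(\K^\circ)=\omega(\K)$. Also $\delta(\K^\circ)=\delta(\K)$, and polarity interchanges sections and projections. So it suffices to treat $\LL=\K\cap V$, whose polar in $V$ is $P_V\K^\circ$.

Given an obtuse system of $\LL$, replace each $f_i$ by a point of $\K^\circ$ that projects onto it. The numbers $\ip{f_i}{v_j}$ do not change, which proves the first inequality.

The section--projection inequality of Rogers and Shephard \cite{RS}, applied to $\K$ and to $\K^\circ$, reads
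\[
\binom dk\vol(\K)\ge\vol(\K\cap V)\vol(P_{V^\perp}\K),\qquad
\binom dk\vol(\K^\circ)\ge\vol(P_V\K^\circ)\vol(\K^\circ\cap V^\perp).
\]
Multiply these, and use $\vol(\B^d)\le\vol(\B^{d-k})\vol(\B^k)$. The result is
\[
d\,\delta(\K)\le(d-k)\,\delta(\LL)+k\,\delta(P_{V^\perp}\K)+2\log\binom dk ,
\]
and $\delta(P_{V^\perp}\K)\le\beta$ by the Bourgain--Milman inequality.
\end{proof}

\begin{corollary}\label{general}
There is an absolute constant $c>0$ such that $\omega(\K)\ge\exp(c\,\delta(\K)^{908}d)$ for every $\oo$-symmetric convex body $\K$ in $\R^d$.
\end{corollary}

\begin{proof}
Write $\delta=\delta(\K)\le\beta$. We may assume $\delta>0$. The quantity $(\beta+4\log(e/\lambda))\sqrt\lambda$ is bounded for $0<\lambda\le\frac12$. So there is an absolute constant $c_2>0$ such that $\lambda=c_2\delta^2$ satisfies
\[
\lambda\le\tfrac12\qquad\text{and}\qquad\big(\beta+4\log(e/\lambda)\big)\lambda\le\delta/2 .
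\]
Let $\LL=P_{V_2}(\K\cap V_1)$ be given by the quotient of subspace theorem, and let $n=\dim V_2\ge d/2$. Apply Lemma \ref{subquotient} twice. The two codimensions add up to at most $\lambda d$, and each of the two binomial coefficients is at most $(e/\lambda)^{\lambda d}$. Hence $\omega(\K)\ge\omega(\LL)$ and
\[
d\,\delta\le n\,\delta(\LL)+\big(\beta+4\log(e/\lambda)\big)\lambda d\le d\,\delta(\LL)+d\,\delta/2 .
\]
Thus $\delta(\LL)\ge\delta/2$. Theorem \ref{bounded}, with $\varepsilon=\delta/(2\beta)$ and $D=C_1c_2^{-3}\delta^{-6}$, completes the proof.
\end{proof}

By Lemma \ref{linearization}, this proves part (B) of Theorem \ref{main}. We have not tried to optimize the exponent.

\subsection{Separable Hadwiger numbers of $\ell_p$-sums}

Let $\K$ be the unit ball of a norm $\norm{\cdot}$ on $\R^k$, and let $1\le p\le\infty$. We denote by $\K_{p,m}\subseteq\R^{km}$ the unit ball of the norm $(\sum_{a=1}^m\norm{x^a}^p)^{1/p}$, where $x^a\in\R^k$, with the maximum taken if $p=\infty$. For $\K=[-1,1]$ this is the unit ball of $\ell_p^m$.

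\begin{corollary}\label{sums}
If $p=2$ and $\K$ is an ellipsoid, then $\Hs(\K_{p,m})=2km$ for all $m$. In every other case there is $b=b(\K,p)>1$ such that $\Hs(\K_{p,m})\ge b^m$ for all $m$.
\end{corollary}

\begin{proof}
In the first case $\K_{p,m}$ is an ellipsoid. In general, the polar of $\K_{p,m}$ is $(\K^\circ)_{q,m}$, where $1/p+1/q=1$, and
\[
\vol(\K_{p,m})=\vol(\K)^m\,\frac{\Gamma(1+k/p)^m}{\Gamma(1+km/p)} .
\]
Let $g(t)=\log\Gamma(1+t)-t\log t$, with $g(0)=0$. Since $\B^{km}=(\B^k)_{2,m}$, Stirling's formula gives
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\delta(\K_{p,m})=\delta(\K)+\frac{2g(k/2)-g(k/p)-g(k/q)}{k}.
\end{equation}
The function $g$ is strictly concave, because $g''(t)=\sum_{j\ge1}(t+j)^{-2}-1/t<0$. So the limit is positive unless $p=2$ and $\K$ is an ellipsoid. Theorem \ref{main} (B) gives the assertion for large $m$. Decreasing $b$ takes care of the remaining $m$.
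\end{proof}

We finish with a family of smooth bodies on which the deficit detects exponential growth exactly.

\begin{corollary}\label{blocks}
For a sequence of bodies $\LL=(\B^k)_{4,m}$ of dimension $d=km\to\infty$, the following are equivalent:
\[
\text{\rm(i) }\ k\to\infty,\qquad\text{\rm(ii) }\ \Hs(\LL)=e^{o(d)},\qquad\text{\rm(iii) }\ \delta(\LL)\to0 .
\]
\end{corollary}

\begin{proof}
Theorem \ref{main} (B) shows that (ii) implies (iii). If $k$ is constant along a subsequence, then by \eqref{eq:limit} the deficit has a positive limit along it. So (iii) implies (i).

Assume (i), and fix $0<\tau<1$. Write $v\in\bd\LL$ as $v=(t_a\theta_a)_{a=1}^m$, where $t_a\ge0$, $\sum t_a^4=1$ and the $\theta_a\in\R^k$ are unit vectors. The unique $f\in\LL^\circ$ with $\ip{f}{v}=1$ is $f=(t_a^3\theta_a)_a$. Associate with $v$ the Euclidean unit vector $u=(t_a^2\theta_a)_a$. For a second boundary point $v'$, H\"older's inequality gives
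\[
|\ip{f}{v'}-\ip{u}{u'}|\le\sum_at_a^2\,t_a'\,|t_a-t_a'|\le\norm{t-t'}_4 .
\]
Partition the unit sphere of $\ell_4^m$ into at most $(5/\tau)^m=e^{o(d)}$ sets of diameter at most $\tau$, and split an obtuse system of $\LL$ according to the set containing $t$. Within each class, the vectors $u$ have pairwise inner products at most $\tau$. By Rankin's bound \cite{Ra}, there are at most $(1-\tau)^{-d/2}e^{o(d)}$ such unit vectors in $\R^d$. Letting $\tau\to0$ and using Lemma \ref{linearization}, we obtain (ii).
\end{proof}

The body $(\B^k)_{4,m}$ has the unit ball of $\ell_4^m$ as a section, so its Banach--Mazur distance from $\B^d$ is at least $m^{1/4}$. Taking $k=m$ gives smooth bodies at distance at least $d^{1/8}$ from the ball whose separable Hadwiger numbers are subexponential.

\end{document}
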